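\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\langle}
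\newcommand{\ra}{\rangle}

\begin{document}

\title[Rapidly Rotating Stochastic Primitive Equations]{Sharp averaging and unique ergodicity for the rapidly rotating stochastic primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Liu and Martinez showed that the law of a solution of the white-forced primitive equations approaches the invariant measure $\mu$ of the limit resonant system when first the rotation rate $\alpha$, and then the time $t$, tends to infinity. We prove that its Wasserstein distance to $\mu$ is $O(e^{-ct}+\alpha^{-1})$ for all $t$ and $\alpha$, and that the order $\alpha^{-1}$ is optimal. For all large but finite $\alpha$ we also prove unique ergodicity, with mixing faster than any power of $t$, uniformly in $\alpha$. It suffices to force four barotropic modes. The baroclinic noise may be arbitrarily degenerate, or absent.
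\end{abstract}

\maketitle

\section{Introduction}

The three-dimensional primitive equations (PE) describe a thin layer of rotating fluid in hydrostatic balance. We study them on $\T^3=\R^3/\mathbb Z^3$, without temperature and with additive noise:
\begin{equation}\label{PE}
\begin{gathered}
\partial_tv+v\cdot\nabla_hv+w\partial_zv+\alpha Jv+\nabla_hP=\nu\Delta v+\sigma\partial_tW,\\
\partial_zP=0,\qquad \nabla_h\cdot v+\partial_zw=0 .
\end{gathered}
\end{equation}
Here $v$ and $w$ are the horizontal and vertical velocities, $J(v_1,v_2)=(-v_2,v_1)$, $\nu>0$ is fixed, and $\alpha>0$ is the rotation rate. We write $\ov f=\int_0^1f\,dz$ and $\wt f=f-\ov f$ for the barotropic and baroclinic parts of a function.

Strong solutions are global by the theorem of Cao and Titi \cite{CT} and its stochastic extension \cite{GH}, and invariant measures were constructed in \cite{GKVZ}. Their uniqueness is known for classes of bounded noises (see \cite{BGN}) and for non-degenerate white noise \cite{DZZ,Agr}. Recently, Lin, Liu and Lu \cite{LLL} proved exponential mixing for the non-rotating system driven by finitely many Brownian motions, under a saturation condition which makes the nonlinearity generate every barotropic and baroclinic mode.

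Our subject is the limit $\alpha\to\infty$. Building on \cite{FM,GILT}, Lin, Liu and Martinez \cite{LLM} identified the limit resonant system, which can be written as
\begin{equation}\label{LIM}
\begin{aligned}
&\partial_t\ov V+\mathcal P_h(\ov V\cdot\nabla_h\ov V)=\nu\Delta_h\ov V+\ov\sigma\partial_tW,\\
&\partial_t\wt V+\ov V\cdot\nabla_h\wt V+\tfrac12(\nabla_h^\perp\cdot\ov V)J\wt V=\nu\Delta\wt V+\tfrac1{\sqrt2}\big(\wt\sigma\partial_tW^1+J\wt\sigma\partial_tW^2\big),
\end{aligned}
\end{equation}
with $\mathcal P_h$ the Leray projection and $W,W^1,W^2$ independent. They assumed that the barotropic and baroclinic noises in \eqref{PE} are independent, and that both noises in \eqref{LIM} act on all modes up to a threshold depending on $\nu$ and $\sigma$. They proved that \eqref{LIM} then has a unique invariant measure $\mu$, and that the transition probabilities of \eqref{PE} satisfy
\begin{equation}\label{old}
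\lim_{t\to\infty}\lim_{\alpha\to\infty}\mathcal U_t^*P_t^\alpha(v_0,\cdot)=\mu,\qquad v_0\in H^2,
\end{equation}
where $\mathcal U_tv=\ov v+e^{\alpha tJ}\wt v$ and the star denotes push-forward. This says nothing about large times at a fixed rotation rate. Unique ergodicity for large finite $\alpha$, the convergence of invariant measures to $\mu$, and the opposite order of limits were left open in \cite{LLM}. We settle these questions under a weaker hypothesis and find the exact order of the error. Let $\rho$ be the Wasserstein distance associated with $1\wedge\|\cdot\|_{H^1}$.

\medskip
\noindent{\bf Main Theorem}. {\it Suppose that the range of $\ov\sigma$ contains four explicit Fourier modes. Then for all $v_0\in H^1$, $t\ge0$ and $\alpha>0$,
\[
\rho\big(\mathcal U_t^*P_t^\alpha(v_0,\cdot),\mu\big)\le C(1+\|v_0\|_{L^2}^2)e^{-ct}+\frac C\alpha .
\]
For $\alpha\ge\alpha_0$, system \eqref{PE} has a unique invariant measure $\mu^\alpha$, which attracts the law of every solution faster than any power of $t$, uniformly in $\alpha$. If $\wt\sigma=0$, then $\mu^\alpha=\mu$. If $\wt\sigma\neq0$ involves finitely many vertical frequencies, then $\rho(\mu^\alpha,\mu)$ is exactly of order $1/\alpha$.}
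\medskip

Thus the limits in \eqref{old} may be taken in either order or jointly. No non-degeneracy is required of $\wt\sigma$. If, for example, it vanishes or has only even vertical frequencies, then \eqref{PE} has a proper closed invariant subspace and the saturation condition of \cite{LLL} fails. Uniqueness then comes from the rotation, which averages out the stretching of baroclinic perturbations. We do not obtain an exponential rate of convergence to $\mu^\alpha$ itself, and we make no claim about uniqueness for $\alpha<\alpha_0$.

That mixing of an effective equation makes averaging uniform in time is a principle developed by Huang and Kuksin \cite{HK}, and the transfer of finite-time errors through a Wasserstein contraction follows Hairer and Mattingly \cite{HM08}. To reach the order $1/\alpha$ we need two sharp inputs. The first is a finite-time error of this order. The rotated noise oscillates at the scale $\alpha^{-1/2}$, so we couple it with the limit noise in such a way that they agree after each period. The remaining fluctuations cancel, for the same reason that the Euler scheme has strong order one for additive noise \cite{MT}. The second input is an exponentially decaying Lipschitz bound for the limit semigroup.

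This Lipschitz bound and the mixing of \eqref{PE} come from a single construction. We stabilize the barotropic flow by a finite-dimensional shift of the noise, using ideas from \cite{MP,HM06,KNS}, and leave the baroclinic part to the viscosity. The same shift works for large finite $\alpha$ outside rare events, on which we control the moments of the logarithm of the growth factor. A renewal argument concludes the proof. Such moments were used in a related way for the Schr\"odinger equation in \cite{LLS}. We need them to be of every order and uniform in $\alpha$. This does not follow from \cite{GKVZ,Kas,LLL}, so we include a proof.

Section \ref{s:pre} contains the precise statement. Section \ref{s:lim} gives stability estimates for \eqref{LIM}, Section \ref{s:fin} treats bounded time intervals, and Section \ref{s:mix} treats mixing. The main theorem is proved in Section \ref{s:main}. Product estimates and a priori bounds are collected in the appendices.

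\section{Mathematical Preliminaries}\label{s:pre}

Let $H$ be the space of $v\in L^2(\T^3;\R^2)$ that have zero mean, are even in $z$, and satisfy $\nabla_h\cdot\ov v=0$. Let $\Pi$ be the orthogonal projection onto $H$, and $\ov H$ the subspace of barotropic fields. The norm of $H$ is $\|\cdot\|$, and $H^s$ is the associated Sobolev scale, with norm $\|v\|_s=\|(-\Delta)^{s/2}v\|$. We put $\gamma=4\pi^2\nu$, so that $\nu\|v\|_1^2\ge\gamma\|v\|^2$. With
\[
w(a)=-\int_0^z\nabla_h\cdot a\,dz',\qquad B(a,b)=\Pi\big(a\cdot\nabla_hb+w(a)\partial_zb\big),
\]
system \eqref{PE} becomes
\begin{equation}\label{PE2}
dv+\big(B(v,v)+\alpha J\wt v-\nu\Delta v\big)dt=\sigma\,dW .
\end{equation}
Here $W$ is a cylindrical Wiener process on $H$, and $\sigma:H\to H^2$ is Hilbert--Schmidt, as in \cite{LLM}. The projection $\Pi$ is included in $\sigma$. The operators $\ov\sigma$ and $\wt\sigma$ are $\sigma$ followed by the barotropic and baroclinic projections. We do not assume that $\sigma$ commutes with these projections.

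Both \eqref{PE2} and \eqref{LIM} are globally well posed in $H^1$, with paths in $C_tH^1\cap L^2_tH^2$ depending continuously on the data; see \cite{CT,GH,GKVZ,LLM}. Their Feller semigroups are denoted by $P^\alpha_t$ and $P_t^\infty$. Let $d(x,y)=1\wedge\|x-y\|_1$, and let $\mathrm{Lip}_1$ be the set of $\varphi:H^1\to\R$ with $|\varphi(x)-\varphi(y)|\le d(x,y)$. Then
\[
\rho(\mu_1,\mu_2)=\sup_{\varphi\in\mathrm{Lip}_1}|\mu_1(\varphi)-\mu_2(\varphi)|
\]
is a complete metric for the weak convergence of probability measures on $H^1$.

Let $\cH_0$ be the space of trigonometric polynomials in the range of $\ov\sigma$, and set
\[
\cH_{n+1}=\cH_n+\operatorname{span}\{B(f,f')+B(f',f):f\in\cH_0,\ f'\in\cH_n\}.
\]
Our only non-degeneracy assumption is the bracket condition for the two-dimensional Navier--Stokes equation:
\begin{equation}\label{H}\tag{H}
\textstyle\bigcup_n\cH_n\ \text{ is dense in }\ \ov H .
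\end{equation}
By \cite[Sections 2 and 4]{HM06}, it holds if the range of $\ov\sigma$ contains the four fields
\[
k^\perp\cos(2\pi k\cdot x_h),\quad k^\perp\sin(2\pi k\cdot x_h),\qquad k\in\{(1,0),(1,1)\}.
\]

\begin{theorem}\label{main}
Assume \eqref{H}. Then \eqref{LIM} has a unique invariant probability measure $\mu$ on $H^1$, and there are $C,c,\alpha_0>0$, depending only on $\nu$ and $\sigma$, with the following properties.
\begin{enumerate}
\item[(i)] For all $v_0\in H^1$, $t\ge0$ and $\alpha>0$,
\[
\rho\big(\mathcal U_t^*P^\alpha_t(v_0,\cdot),\mu\big)=\rho\big(P^\alpha_t(v_0,\cdot),\mu\big)\le C(1+\|v_0\|^2)e^{-ct}+C\alpha^{-1}.
\]
\item[(ii)] For $\alpha\ge\alpha_0$, equation \eqref{PE2} has a unique invariant probability measure $\mu^\alpha$ on $H^1$, and $\rho(\mu^\alpha,\mu)\le C\alpha^{-1}$. For each $p\ge1$ there is $C_p$ such that
\[
\sup_{\alpha\ge\alpha_0}\rho\big(P_t^\alpha(v_0,\cdot),\mu^\alpha\big)\le C_p(1+\|v_0\|^2)(1+t)^{-p},\qquad v_0\in H^1,\ t\ge0 .
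\]
\item[(iii)] If $\wt\sigma=0$, then $\mu^\alpha=\mu$ for $\alpha\ge\alpha_0$. If $\wt\sigma\ne0$ and its range involves finitely many vertical frequencies, then $\liminf_{\alpha\to\infty}\alpha\rho(\mu^\alpha,\mu)>0$.
\end{enumerate}
\end{theorem}

\subsection*{Convention}
Constants $C,c>0$ may depend on $\nu$ and $\sigma$, but never on $\alpha$ or on the initial data. Since $\rho\le1$, we assume $\alpha\ge2\pi$. We use the notation
\[
X_I=C^{1/10}(I;H^{11/4}),\qquad\cV(v)=\exp(\|v\|^{3/2}),\qquad t_*=2+\gamma^{-1}\log(1+\|v_0\|^2),
\]
and omit the time interval $I$ when it is clear. The operator $\cK f(t)=\int_0^te^{\nu(t-s)\Delta}f(s)ds$ gains any $r<2$ derivatives, because $\|e^{\nu t\Delta}f\|_{s+r}\le Ct^{-r/2}\|f\|_s$. Integration by parts gives
\begin{equation}\label{ibp}
\cK f=\mathcal I+\nu\cK\Delta\mathcal I,\qquad \mathcal I(t)=\int_0^tf(s)\,ds .
\end{equation}

\section{Stability of the limit resonant system}\label{s:lim}

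Let $\cR_\theta v=\ov v+e^{\theta J}\wt v$, an isometry of each $H^s$, and let $B_\theta(a,b)=\cR_\theta B(\cR_{-\theta}a,\cR_{-\theta}b)$, a trigonometric polynomial in $\theta$. The process $u(t)=\cR_{\alpha t}v(t)$ solves
\begin{equation}\label{rot}
du+\big(B_{\alpha t}(u,u)-\nu\Delta u\big)dt=dM^\alpha,\qquad M^\alpha(t)=\int_0^t\cR_{\alpha s}\sigma\,dW(s).
\end{equation}
System \eqref{LIM} has the same form, with $B_{\alpha t}$ and $M^\alpha$ replaced by
\begin{gather*}
\cB(a,b)=\mathcal P_h(\ov a\cdot\nabla_h\ov b)+\ov a\cdot\nabla_h\wt b+\tfrac12(\nabla_h^\perp\cdot\ov a)J\wt b,\\
M^\infty=\ov\sigma W+\tfrac1{\sqrt2}(\wt\sigma W^1+J\wt\sigma W^2).
\end{gather*}
We call this the case $\alpha=\infty$, in which $u=v=V$. Note that $\la B_\theta(a,b),b\ra=\la\cB(a,b),b\ra=0$. If $Q$ is the covariance of $M^\infty(1)$, then
\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}B_\theta(a,a)\,d\theta=\cB(a,a),\qquad\frac1{2\pi}\int_0^{2\pi}\cR_\theta\sigma\sigma^*\cR_{-\theta}\,d\theta=Q .
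\end{equation}
The second identity follows from $e^{\theta J}=\cos\theta+J\sin\theta$. The first is the computation in \cite[Section 3]{LLM}: the stress $\ov{\wt a\otimes\wt a}$ averages to a scalar matrix, which contributes a gradient; the baroclinic terms that are quadratic in $\wt a$ change sign under $\theta\mapsto\theta+\pi$; and the matrix $\nabla_h\ov a$ averages to its antisymmetric part.

We put $\cS(a,b)=\cB(a,b)+\cB(b,a)$, and let $D_\theta$ be the symmetric bilinear map with $D_\theta(a,a)=B_\theta(a,a)-\cB(a,a)$. It has zero mean in $\theta$. In the next two lemmas, $\iota\in\{0,1\}$ and time runs over $[0,T]$ with $T\le2$.

\begin{lemma}\label{l:poly}
Let $\partial_ty+\iota\cB(y,y)=\nu\Delta y+F$ and $A_s=\|y(0)\|_s+\|F\|_{L^2H}$. Then
\[
\|y(t)\|_1\le C(A_1+A_1^3),\qquad\sqrt t\,\|y(t)\|_1\le C(A_0+A_0^3).
\]
\end{lemma}

\begin{proof}
Let $(\chi,A)$ be either $(1,A_1)$ or $(t,A_0)$. The energy identity and the two-dimensional cancellation $\la\cB(\ov y,\ov y),\Delta\ov y\ra=0$ give
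\[
\sup_t\big(\|y\|^2+\chi\|\ov y\|_1^2\big)+\int_0^T\big(\|y\|_1^2+\chi\|\ov y\|_2^2\big)dt\le CA^2 .
\]
By Ladyzhenskaya's inequality on horizontal slices,
\[
\|\cB(y,\wt y)\|^2\le C\|\ov y\|_1\|\wt y\|_1\big(\|\ov y\|\|\wt y\|_2+\|\ov y\|_2\|\wt y\|\big).
\]
Hence $\frac d{dt}\|\wt y\|_1^2\le C(\|y\|^2\|\ov y\|_1^2\|\wt y\|_1^2+\|\ov y\|_2^2+\|F\|^2)$. Multiplying by $\chi$ and integrating, we get $\chi\|\wt y\|_1^2\le C(A^2+A^6)$.
\end{proof}

For a path $Y$, define $\Gamma(Y)=\exp\big(1+\int_0^T\|\ov Y\|_2^{4/3}dt\big)$.

\begin{lemma}\label{l:stab}
Let $\Gamma=\Gamma(Y)$ and
\begin{equation}\label{diff}
\partial_t\xi+\cS(Y,\xi)+\iota\cB(\xi,\xi)=\nu\Delta\xi+f .
\end{equation}
Then, with $A_s=\Gamma^C(1+\|Y\|_{L^\infty H^{7/4}})^2(\|\xi(0)\|_s+\|f\|_{L^2H})$,
\begin{gather}
\|\ov\xi\|_{L^\infty H}+\|\ov\xi\|_{L^2H^1}\le\Gamma^C\big(\|\ov\xi(0)\|+\|\ov f\|_{L^2H^{-1}}\big),\label{sa}\\
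\|\wt\xi(t)\|\le e^{-\gamma t}\|\wt\xi(0)\|+C\|\wt Y\|_{L^\infty H^{7/4}}\|\ov\xi\|_{L^2H^1}+C\|\wt f\|_{L^2H},\label{sb}\\
1\wedge\|\xi(t)\|_1\le A_1,\qquad1\wedge\big(\sqrt t\,\|\xi(t)\|_1\big)\le A_0.\label{sc}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{sa} follows from $|\la\cB(\ov\xi,\ov Y),\ov\xi\ra|\le C\|\ov Y\|_2\|\ov\xi\|^{3/2}\|\ov\xi\|_1^{1/2}$ and the inequalities of Young and Gr\"onwall. By \eqref{p3},
\[
\tfrac12\tfrac d{dt}\|\wt\xi\|^2+\nu\|\wt\xi\|_1^2\le\big(C\|\wt Y\|_{7/4}\|\ov\xi\|_1+\|\wt f\|\big)\|\wt\xi\| .
\]
This gives \eqref{sb} and the corresponding bound for $\|\wt\xi\|_{L^2H^1}$. For \eqref{sc}, apply Lemma \ref{l:poly} with $F=f-\cS(Y,\xi)$ and use \eqref{p3} again.
\end{proof}

\section{The Rate of Convergence on Bounded Time Intervals}\label{s:fin}

Let $\tau=2\pi/\alpha$, and fix a multiple $T\in[1,2]$ of $\tau$. The main result of this section is the following.

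\begin{theorem}\label{t:fin}
Let $v$ solve \eqref{PE2} with $v_0\in H^1$, and let $s\ge t_*$. On an extension of the probability space there is a solution $V$ of \eqref{LIM}, with $V(0)=v(s)$ and with noise independent of $\cF_s$, such that
\[
d\big(v(s+T),V(T)\big)\le\alpha^{-1}\Gamma(V)^C\,\Xi,\qquad\E\,\Xi^p\le C_p\quad\text{for all }p\ge1 .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t:fin}}
We restart the clock at time $s$, so that $u(t)=\cR_{\alpha t}v(s+t)$ solves \eqref{rot} and $u(T)=v(s+T)$. Put $t_k=k\tau$. By \eqref{avg}, the sequences $(M^\alpha(t_k))_k$ and $(M^\infty(t_k))_k$ have the same law. We may therefore take $(M^\alpha,M^\infty)$ independent of $\cF_s$ and equal at all $t_k$. Let $\widehat M$ be their common piecewise linear interpolation.

In Steps 1--3 we treat $(u,M^\alpha)$ and $(V,M^\infty)$ separately, each in its own filtration, and denote either pair by $(u,M)$. In the second case $D_\theta$ is replaced by $0$. We write $f=O_r(a)$ if $\sup_{t\le T}\E\|f(t)\|_r^p\le C_pa^p$ for every $p$. By Lemma \ref{l:mom}, $u=O_3(1)$.

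\subsubsection*{Step 1: Freezing over one period}
For $t\in[t_k,t_{k+1})$ let $u_*(t)=u(t_k)$ and $M_*(t)=M(t_k)$. Put $N=M-\widehat M$. The mild and integral forms of the equation on one period, together with \eqref{p2}, give
\[
N,\ M-M_*,\ u-u_*=O_2(\tau^{1/2}),\qquad u-u_*-(M-M_*)=O_1(\tau).
\]
By \eqref{p1} and \eqref{p2},
\begin{equation}\label{freeze}
D_{\alpha t}(u,u)=f_0+g_1+O_0(\tau),\qquad f_0=D_{\alpha t}(u_*,u_*),\quad g_1=2D_{\alpha t}(u_*,M-M_*).
\end{equation}
Set $g_2=\cS(u_*,N)$ and $g=g_1+g_2$. Then $f_0=O_2(1)$ has zero integral over each period. Also $g=O_{1/2}(\tau^{1/2})$, and its restriction to $[t_k,t_{k+1})$ is known at time $t_{k+1}$ and has zero conditional mean at time $t_k$.

\subsubsection*{Step 2: The corrector}
Let $\psi=N+\nu\cK\Delta N-\cK(f_0+g)$. We claim that
\begin{equation}\label{corr}
\psi-N=O_1(\tau),\qquad\psi=O_2(\tau^{1/2}),\qquad\E\|\psi\|^p_{L^\infty H^{7/4}}\le C_p .
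\end{equation}
The primitive of $f_0$ is $O_2(\tau)$, so $\cK f_0=O_1(\tau)$ by \eqref{ibp}. Since $\cK f_0=O_3(1)$, interpolation gives $\cK f_0=O_2(\tau^{1/2})$.

By smoothing, $\cK g=O_2(\tau^{1/2})$. For fixed $t$, the contributions of the successive periods to $\cK g(t)$ are martingale differences. The inequalities of Burkholder and Minkowski give, for $p\ge2$,
\[
\big(\E\|\cK g(t)\|_1^p\big)^{2/p}\le C_p\tau\sum_{t_k<t}\Big(\int_{t_k}^{t_{k+1}\wedge t}(t-r)^{-1/4}dr\Big)^2\le C_p\tau^2 .
\]

Let $e_j,\lambda_j,q_j$ be as in \eqref{qj}. The variable $\la N(t),e_j\ra$ has variance at most $C\tau q_j$, and hence so does $\la\nu\cK\Delta N(t),e_j\ra$. Since $N$ is independent on different periods, the latter variance is also at most
\[
C\tau q_j\sum_{t_k<t}\Big(\int_{t_k}^{t_{k+1}\wedge t}\lambda_je^{-\nu\lambda_j(t-r)}dr\Big)^2\le C\tau^2\lambda_jq_j .
\]
As $\sum\lambda_j^2q_j<\infty$ and $\cK\Delta N$ is Gaussian, it is both $O_2(\tau^{1/2})$ and $O_1(\tau)$. Finally, smoothing gives $\|\psi\|_{L^\infty H^{7/4}}\le C(\|N\|_{L^\infty H^2}+\|f_0+g\|_{L^4H^{1/2}})$. This proves \eqref{corr}.

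\subsubsection*{Step 3: A common equation}
Let $y=u-\psi$. By \eqref{corr} and \eqref{p3},
\[
\cB(u,u)-\cB(y,y)-g_2=\cS(u,\psi-N)+\cS(u-u_*,N)-\cB(\psi,\psi)=O_0(\tau).
\]
Since $d\psi=(\nu\Delta\psi-f_0-g)dt+dN$, this and \eqref{freeze} show that
\[
\partial_ty+\cB(y,y)=\nu\Delta y+\partial_t\widehat M+O_0(\tau),\qquad y(0)=v(s).
\]
Moreover, $N(T)=0$, so $\tau^{-1}\|u(T)-y(T)\|_1$ has bounded moments.

\subsubsection*{Step 4: Comparison}
Let $y^\alpha$ and $y^\infty=V-\psi^\infty$ be the two processes just constructed. Their difference solves \eqref{diff} with $Y=y^\infty$, $\iota=1$, zero initial value and $f=O_0(\tau)$. On the event $\int_0^T\|\psi^\infty\|_2^2dt\le1$ we have $\Gamma(y^\infty)\le\Gamma(V)^C$, and the assertion follows from \eqref{sc}, \eqref{corr} and Lemma \ref{l:mom}. Off this event we use $d\le1\le\int_0^T\|\psi^\infty\|_2^2dt$. By \eqref{corr}, the last integral is $\tau$ times a variable with bounded moments. \qed

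\subsection{Averaging of small perturbations}
We also need a qualitative statement for the difference of two solutions. Let $|\cdot|$ denote the norm of $L^2(0,1;H)$.

\begin{lemma}\label{l:lin}
Given $R_1,\ee>0$ and a finite-dimensional space $\mathcal E\subset L^2(0,1;H)$, there are $\alpha_0,\delta_0>0$ such that the following holds for $\alpha\ge\alpha_0$. Let $u,u'$ solve \eqref{rot} on $[0,1]$ with the same noise path, the second with an additional force $\cR_{\alpha t}\sigma h$, where $h\in\mathcal E$. Let $\ov V$ solve the first equation of \eqref{LIM} with that noise and $\ov V(0)=\ov u(0)$. Put $\xi=u'-u$, and let $\xi^0$ solve \eqref{diff} with
\[
\iota=0,\qquad Y=\ov V+\wt u,\qquad f=\ov\sigma h,\qquad\xi^0(0)=\xi(0).
\]
If $u,u',\ov V$ have norm at most $R_1$ in $X_{[0,1]}$ and $a:=\|\xi(0)\|+|h|\le\delta_0$, then $\|\xi(1)-\xi^0(1)\|\le\ee a$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails along a sequence with $\alpha\to\infty$ and $a\to0$. We have
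\begin{equation}\label{xi}
\partial_t\xi+B_{\alpha t}(u',\xi)+B_{\alpha t}(\xi,u)=\nu\Delta\xi+\cR_{\alpha t}\sigma h .
\end{equation}
By \eqref{p1}, this equation and the one for $\xi^0$ are heat equations perturbed by uniformly bounded operators from $H^1$ to $H$. So $\xi/a$ and $\xi^0/a$ are bounded in $L^\infty H\cap L^2H^1$, their time derivatives are bounded in $L^2H^{-1}$, and their values at $t=1$ are bounded in $H^1$. Along a subsequence they converge in $L^2H\cap CH^{-1}$, and in $H$ at $t=1$. We may also assume that $h/a$ converges and that $u,u',\ov V$ converge in $CH^{8/3}$. The limits of $u$ and $u'$ coincide.

Test the equations with trigonometric polynomials. By \eqref{avg} and the Riemann--Lebesgue lemma, the oscillating coefficients are replaced in the limit by their means. The limit of $\ov u-\ov V$ thus solves \eqref{diff} with zero data and force, and vanishes by \eqref{sa}. The limits of $\xi/a$ and $\xi^0/a$ then solve the same linear problem. They are therefore equal, a contradiction.
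\end{proof}

\section{Mixing uniformly in the rotation}\label{s:mix}

Assume \eqref{H} from now on. This section proves two results.

\begin{theorem}[The limit system]\label{t:lim}
System \eqref{LIM} has a unique invariant measure $\mu$, and
\begin{equation}\label{M1}
\rho(P_t^\infty(x,\cdot),\mu)\le C(1+\|x\|^2)e^{-ct},\qquad x\in H^1,\ t\ge0 .
\end{equation}
For each $\eta>0$ there are $C,c>0$ such that, for $\varphi\in\mathrm{Lip}_1$, $x\in H^3$, $y\in H^1$ and $t\ge0$,
\begin{equation}\label{M2}
|P_t^\infty\varphi(x)-P_t^\infty\varphi(y)|\le Ce^{-ct}e^{\eta\|\ov x\|_1^2}(1+\|x\|_3+\|y\|)^Cd(x,y).
\end{equation}
\end{theorem}

\begin{theorem}[Finite rotation]\label{t:alpha}
There is $\alpha_0$ such that, for $\alpha\ge\alpha_0$, equation \eqref{PE2} has a unique invariant measure $\mu^\alpha$, and $\rho(P_t^\alpha(x,\cdot),\mu^\alpha)\le C_p(1+\|x\|^2)(1+t)^{-p}$ for all $p\ge1$, $x\in H^1$ and $t\ge0$.
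\end{theorem}

\subsection{Stabilization of the barotropic flow}
Let $\ov V$ solve the first equation of \eqref{LIM} on $[0,1]$, starting from $\ov x\in\ov H\cap H^1$, and let $\Gamma=\Gamma(\ov V)$. For $\xi_0\in\ov H$, write $\cJ\xi_0+\cA h$ for the value at time $1$ of the solution of \eqref{diff} with $Y=\ov V$, $\iota=0$, $f=\ov\sigma h$ and $\xi(0)=\xi_0$. By \eqref{sa}, $\|\cJ\|+\|\cA\|\le\Gamma^C$. Parabolic smoothing makes $\cJ$ compact on $\ov H$.

For barotropic fields, $\|\cB(a,b)\|_{L^2H^{-1}}\le C\|a\|_{L^4L^4}\|b\|_{L^4L^4}$, and the left side of \eqref{sa} controls the $L^4L^4$ norm. Applying \eqref{sa} to differences, we find that the solution $\xi$ with $\iota=1$, and the operators $\cJ',\cA'$ belonging to another initial point $\ov x'$, satisfy
\begin{gather}
\|\xi(1)-\cJ\xi_0-\cA h\|\le\Gamma^C(\|\xi_0\|+|h|)^2,\label{taylor}\\
\|\cJ-\cJ'\|+\|\cA-\cA'\|\le(\Gamma\Gamma')^C\|\ov x-\ov x'\|.\label{cont}
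\end{gather}
The next lemma adapts the quadratic variation argument of Mattingly and Pardoux \cite{MP} to our noise.

\begin{lemma}\label{l:dense}
For each $\ov x$, the range of $\cA$ is almost surely dense in $\ov H$.
\end{lemma}

\begin{proof}
On $I=[3/4,1]$ we have $\ov V\in CH^2\cap L^2H^3$ (see the proof of Lemma \ref{l:mom}), so $\ov V-\ov\sigma W$ is absolutely continuous in $H^1$. Let $(s_i)$ be the dyadic partitions of $I$, and let $\delta_i$ denote increments. Almost surely, $\sum_i\|\ov\sigma\delta_iW\|_1^2$ stays bounded, and
\begin{equation}\label{qv}
\sum_i\la Y(s_i),\ov\sigma\delta_iW\ra^2\longrightarrow\int_I\|\ov\sigma^*Y\|^2ds
\end{equation}
for all dyadic step functions $Y$ with values in a countable dense subset of $H^{-1}$. On this event, \eqref{qv} holds by approximation for all $Y\in C(I;H^{-1})$, adapted or not.

Let $\phi$ be orthogonal to the range of $\cA$, and let $\psi$ solve the adjoint linearized equation with $\psi(1)=\phi$. Then $\psi\in C\ov H$, $\partial_s\psi\in L^2H^{-1}$ and $\ov\sigma^*\psi=0$. In particular $\psi\perp\cH_0$. Suppose that $\la\psi,f\ra=0$ on $I$ for a trigonometric polynomial $f\in\ov H$. Differentiation gives
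\[
\la\psi,\cS(\ov V,f)\ra=\nu\la\psi,\Delta f\ra\quad\text{on }I .
\]
The right side is absolutely continuous. Since $\cS(\ov V,f)$ is bounded in $H^1$, the increments of the left side equal $\la\psi(s_i),\cS(\ov\sigma\delta_iW,f)\ra$ up to terms bounded by the increments of an absolutely continuous function. By \eqref{qv}, $\la\psi,\cS(f',f)\ra=0$ on $I$ for all $f'$ in the range of $\ov\sigma$. By induction $\psi\perp\cH_n$ for all $n$, and so $\phi=0$.
\end{proof}

Fix an orthonormal basis $(\mathsf e_i)$ of $L^2(0,1;H)$, put $g_i=\int_0^1\la\mathsf e_i,dW\ra$, and identify $\R^m$ with the span of $\mathsf e_1,\dots,\mathsf e_m$. A \emph{feedback} is a random operator $\Phi(g_1,\dots,g_m):\ov H\to\R^m$, where $m$ is finite and $\Phi$ is smooth with compact support.

\begin{lemma}\label{l:feed}
For all $R,\vartheta>0$ there is a Borel assignment of feedbacks $\ov x\mapsto\Phi_{\ov x}$, taking finitely many values and vanishing for $\|\ov x\|_1>R$, such that $\Theta:=\|\cJ+\cA\Phi_{\ov x}\|$ satisfies $\E\Theta^8\le\vartheta^8$ whenever $\|\ov x\|_1\le R$.
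\end{lemma}

\begin{proof}
Fix $\ov x$ and let $\Phi^\beta=-\cA^*(\beta+\cA\cA^*)^{-1}\cJ$. Then $\cJ+\cA\Phi^\beta=\beta(\beta+\cA\cA^*)^{-1}\cJ$ has norm at most $\|\cJ\|$. By Lemma \ref{l:dense} and the compactness of $\cJ$, this norm tends to $0$ almost surely as $\beta\to0$, and hence in $L^8(\Omega)$ by \eqref{Gam}. The operator $\Phi^\beta$ belongs to $L^{16}(\Omega)$ with values in the compact operators, and feedbacks are dense in that space. So some feedback achieves the bound with $\vartheta/2$ at $\ov x$. By \eqref{cont} and \eqref{Gam}, it achieves the bound with $\vartheta$ on an $H$-neighborhood of $\ov x$ in the ball $\{\|\ov x\|_1\le R\}$. This ball is compact in $H$.
\end{proof}

Given such a family and $\xi\in\ov H$, put $h=\Phi_{\ov x}(g)\xi$. For small $\xi$, the map $g\mapsto g+h$ is a diffeomorphism of $\R^m$, equal to the identity outside a fixed compact set. Let $\cL=\det(I+D_gh)\exp(-g\cdot h-|h|^2/2)$. By a change of variables, there is $K\ge1$ such that for $\|\xi\|\le1/(2K)$ and all nonnegative or bounded measurable $F$,
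\begin{equation}\label{shift}
\E F(W)=\E\Big[F\Big(W+\int_0^\cdot h\Big)\cL\Big],\qquad|h|+|\cL-1|\le K\|\xi\| .
\end{equation}
In particular, the law of the shifted noise is at most twice the law of $W$. Constants that depend on the family of feedbacks are written $C_K$.

\subsection{A renewal inequality}
Let $\alpha\le\infty$, $\delta\le1/(2K)$ and $\|x_0-y_0\|\le\delta$. Let $x_k$ be the value at time $k$ of the solution starting from $x_0$. We define $y_k$ recursively, together with
\[
d_k=\|x_k-y_k\|,\qquad\varsigma=\inf\{k:d_k>\delta\},\qquad b_k=\E\big[(1\wedge d_k)^2;\varsigma\ge k\big].
\]
For $k<\varsigma$, we obtain $y_{k+1}$ by solving the equation from $y_k$ with the same noise on $[k,k+1]$, except that $W$ is shifted by $h_k=\Phi_{\ov x_k}(\ov y_k-\ov x_k)$. The feedback is evaluated on the increments of $W$ over this interval. For $k\ge\varsigma$ there is no shift.

We write $\ov d_k,\wt d_k$ for the norms of the two components of $x_k-y_k$, and $\E_k=\E[\,\cdot\,|\cF_k]$. The quantities $\Theta_k,\Gamma_k$ refer to the Navier--Stokes solution on $[k,k+1]$ starting from $\ov x_k$.

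\begin{lemma}\label{l:ren}
For bounded measurable $\varphi$, put $\varphi_j=P_j^\alpha\varphi$ and $m_j=\sup_x|\varphi_j(x)-\varphi_j(0)|/(1+\|x\|^2)$. Then
\begin{equation}\label{ren}
|\varphi_n(y_0)-\varphi_n(x_0)|\le\E\big[|\varphi(y_n)-\varphi(x_n)|;\varsigma>n\big]+\sum_{k=1}^na_km_{n-k},
\end{equation}
where $a_k=C_{K,\delta}(1+\|x_0\|^2)(b_{k-1}^{1/2}+b_k^{1/2})$.
\end{lemma}

\begin{proof}
Let $G_k=\varphi_{n-k}(y_k)-\varphi_{n-k}(x_k)$. On $\{\varsigma\ge k\}$, formula \eqref{shift} gives
\[
G_{k-1}=\E_{k-1}G_k+\E_{k-1}\big[(\varphi_{n-k}(y_k)-\varphi_{n-k}(0))(\cL-1)\big].
\]
Summing up to $\varsigma\wedge n$ yields \eqref{ren} with the coefficients
\[
\E\big[(2+\|x_k\|^2+\|y_k\|^2)(\mathbf 1_{\varsigma=k}+Kd_{k-1}\mathbf 1_{\varsigma\ge k})\big].
\]
On $\{\varsigma\ge k\}$ we have $\|y_{k-1}\|\le\|x_{k-1}\|+1$, and the conditional law of $y_k$ is at most $2P_1^\alpha(y_{k-1},\cdot)$. So $\E[\|x_k\|^4+\|y_k\|^4;\varsigma\ge k]\le C(1+\|x_0\|^4)$ by \eqref{E1}. It remains to use the Cauchy--Schwarz inequality and $\Pb(\varsigma=k)\le\delta^{-2}b_k$.
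\end{proof}

\subsection{Contraction of the pair}

\begin{lemma}\label{l:sq1}
Let $\alpha=\infty$. For each small $\eta>0$, the feedbacks and $\delta$ can be chosen so that, for $x_0\in H^3$ and with constants depending on $\eta$,
\[
b_k^{1/2}\le Ce^{-ck}e^{\eta\|\ov x_0\|_1^2}(1+\|x_0\|_3)^Cd_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{taylor}, for $k<\varsigma$ we have $\ov d_{k+1}\le\Theta_k'\ov d_k$, where $\Theta_k'=\Theta_k+C_K\delta\Gamma_k^C$. Let $\eta'=(1-e^{-\gamma})\eta$. The Cauchy--Schwarz inequality and Lemma \ref{l:en} give
\[
\E_k\big[(\Theta_k')^4e^{\eta\|\ov x_{k+1}\|_1^2}\big]\le C\big(\E_k\Theta_k^8+C_K\delta^8e^{\eta'\|\ov x_k\|_1^2}\big)^{1/2}e^{(\eta-\eta')\|\ov x_k\|_1^2}.
\]
If $\|\ov x_k\|_1>R$, the feedback vanishes and $\E_k\Theta_k^8\le Ce^{\eta'\|\ov x_k\|_1^2}$, with $C$ independent of $R$ and $\vartheta$. Otherwise $\E_k\Theta_k^8\le\vartheta^8$. Choosing $R$ large, then $\vartheta$ small, then $\delta$ small, we make the right side at most $\frac12e^{\eta\|\ov x_k\|_1^2}$. Hence
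\[
\E\big[\ov d_k^{\,4};\varsigma\ge k\big]\le2^{-k}e^{\eta\|\ov x_0\|_1^2}d_0^4 .
\]
By \eqref{sa} and \eqref{sb}, $\wt d_{k+1}\le e^{-\gamma}\wt d_k+C_K\Gamma_k^C\|V\|_{X_{[k,k+1]}}\ov d_k$ for $k<\varsigma$. We take $L^2(\Omega)$ norms, estimate the last term by H\"older's inequality, \eqref{Gam} and Lemma \ref{l:mom}(ii), and sum the recursion.
\end{proof}

\begin{lemma}\label{l:sq2}
The feedbacks, $\delta$ and $\alpha_0$ can be chosen so that, for $\alpha_0\le\alpha<\infty$, $x_0=0$ and every $p\geq1$,
\[
b_k\le C_p\big(1+k+\log(1/d_0)\big)^{-p}.
\]
\end{lemma}

\begin{proof}
For $\kappa\in(0,1/2)$ put $\hat d_k=\ov d_k+\kappa\wt d_k$, so that $\kappa d_k\le\hat d_k\le2d_k$. Let
\[
\ell_k=\max\{-\gamma,\log(\hat d_{k+1}/\hat d_k)\}
\]
if $k<\varsigma$ and $d_k\ne0$, and let $\ell_k=-\gamma$ otherwise. Let $u_k,u_k',\ov V_k$ be the three paths of Lemma \ref{l:lin} on $[k,k+1]$, starting from $x_k,y_k,\ov x_k$. The energy estimate for \eqref{xi} and \eqref{p1} give
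\begin{equation}\label{crude}
|\ell_k|\le C_{K,\kappa}+C\|u_k\|_X^2 .
\end{equation}
By Lemma \ref{l:mom}(i), all moments of $\ell_k$ are bounded uniformly in $k$ and $\alpha$.

We claim that, for any $\ee>0$, the parameters can be chosen so that
\begin{equation}\label{drift}
\E_{k-1}\ell_k\le-\gamma+\ee\cV(x_{k-1})^2,\qquad k\ge1,\ \alpha\ge\alpha_0 .
\end{equation}
Let $\mathcal G_k$ be the event that $u_k,u_k',\ov V_k$ have $X$-norm at most $R_1$. By Lemma \ref{l:mom}, every $\E_{k-1}$-moment of $\|u_k\|_X$, $\|\ov V_k\|_X$ and $\log\Gamma_k$ is bounded by a multiple of $\cV(x_{k-1})$. Using \eqref{shift} twice, we also have $\E_{k-1}[\|u_k'\|_X;k<\varsigma]\le C\cV(y_{k-1})$, and $\cV(y_{k-1})\le C\cV(x_{k-1})^2$ when $k\le\varsigma$. Thus
\begin{equation}\label{bad}
\Pb(\mathcal G_k^c,\ k<\varsigma\,|\,\cF_{k-1})\le CR_1^{-1}\cV(x_{k-1})^2 .
\end{equation}
If $\alpha_0$ is large and $\delta$ is small, Lemma \ref{l:lin} applies on $\mathcal G_k\cap\{k<\varsigma\}$ with an error of at most $\kappa^2d_k$. The barotropic part of $\xi^0(1)$ has norm at most $\Theta_k\ov d_k$, and its baroclinic part is estimated by \eqref{sb}. On this event we therefore have
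\[
\hat d_{k+1}\le(e^{-\gamma}+\Theta_k+\kappa L_k)\hat d_k,\qquad L_k=2+C_K\Gamma_k^C\|u_k\|_X .
\]
Consequently,
\[
\ell_k+\gamma\le\log(1+e^\gamma\Theta_k)+\log(1+e^\gamma\kappa L_k)+\mathbf 1_{\mathcal G_k^c,\,k<\varsigma}\big(C_{K,\kappa}+C\|u_k\|_X^2\big).
\]
For the first term, Lemma \ref{l:feed} gives
\[
\E_k\log(1+e^\gamma\Theta_k)\le C\vartheta+C(1+\|x_k\|_1^2)\mathbf 1_{\|\ov x_k\|_1>R}.
\]
For the second we use $\log(1+\kappa A)\le\sqrt\kappa+2\log^2(1+A)/\log(1/\kappa)$, which follows by distinguishing whether $A\le\kappa^{-1/2}$. For the third we use \eqref{bad}. Altogether,
\[
\E_{k-1}\ell_k+\gamma\le\Big(C\vartheta+\frac CR+\frac{C_K}{\log(1/\kappa)}+\frac{C_{K,\kappa}}{\sqrt{R_1}}\Big)\cV(x_{k-1})^2 .
\]
We choose $R$ and $\vartheta$, which fixes the feedbacks, then $\kappa$, then $R_1$, and finally $\alpha_0$ and $\delta$. This proves \eqref{drift}.

By \eqref{Lyap},
\[
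\sum_{j=0}^n\cV(x_j)^2\le2+2C_2n+2\sum_{j=1}^n\big(\cV(x_j)^2-\E_{j-1}\cV(x_j)^2\big),
\]
and the summands on the right have bounded moments of every order. The variables $\ell_k-\E_{k-1}\ell_k$ form two martingale difference sequences, one for even and one for odd $k$. Take $\ee=\gamma/(4C_2)$, a choice independent of $p$. Burkholder's inequality yields
\[
\sum_{k<n}\ell_k\le-\frac{\gamma n}2+\cM_n,\qquad\E|\cM_n|^{2p}\le C_p(1+n)^p .
\]
On $\{\varsigma\ge n\}$ we have $d_n\le Cd_0e^{-\gamma n/2+\cM_n}$. Therefore
\[
b_n\le Cd_0e^{-\gamma n/2}+\Pb\big(\cM_n>\tfrac14\gamma n+\tfrac12\log(1/d_0)\big),
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:lim} and \ref{t:alpha}}

\subsubsection*{Step 1: Mixing}
Let $\varphi\in\mathrm{Lip}_1$ and $x_0=0$. Put $\omega_n=e^{\varkappa n}$ if $\alpha=\infty$, and $\omega_n=(1+\varkappa n)^p$ if $\alpha_0\le\alpha<\infty$. Both weights are submultiplicative. Let $m_n^*=\max_{j\le n}\omega_jm_j$, which is finite.

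For $n\ge1$, Lemma \ref{l:mom} and \eqref{shift} give $\E[\|x_n\|_2+\|y_n\|_2;\varsigma\ge n]\le C$. By interpolation, the first term on the right of \eqref{ren} is then at most $Cb_n^{1/4}$. By Lemmas \ref{l:sq1} and \ref{l:sq2}, there are $\varkappa_0>0$ and $\delta_1\in(0,\delta]$ such that $\omega_nb_n^{1/4}\le C$ and $\sum_ka_k\omega_k\le1/8$ whenever $\varkappa\le\varkappa_0$ and $d_0\le\delta_1$. Thus
\[
\omega_j|\varphi_j(y)-\varphi_j(0)|\le C+\tfrac18m_n^*,\qquad j\le n,\ \|y\|\le\delta_1 .
\]
Let $\mathsf T$ be the first integer time at which two independent solutions, starting from $x$ and $0$, both lie in the ball of radius $\delta_1$ in $H$. By Lemma \ref{l:rec} and Jensen's inequality, $\E\omega_{\mathsf T}\le2(1+\|x\|^2)$ once $\varkappa$ is small. The strong Markov property gives
\[
\omega_n|\varphi_n(x)-\varphi_n(0)|\le\omega_n\Pb(\mathsf T>n)+\big(2C+\tfrac14m_n^*\big)\E\omega_{\mathsf T}\le(1+\|x\|^2)\big(C'+\tfrac12m_n^*\big).
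\]
Hence $m_n^*\le2C'$. Since $\E\|v(s)\|^2\le\|x\|^2+C$, it follows that
\[
\rho\big(P^\alpha_{n+s}(x,\cdot),P_n^\alpha(0,\cdot)\big)\le C(1+\|x\|^2)/\omega_n,\qquad s\ge0 .
\]
So all transition probabilities converge, at the stated rate, to a single measure. It is invariant by the Feller property, and it is the only invariant measure by dominated convergence. This proves \eqref{M1} and Theorem \ref{t:alpha}.

\subsubsection*{Step 2: The Lipschitz bound}
Let $\alpha=\infty$ and let $\eta$ be small. By \eqref{sc}, \eqref{Gam} and Lemma \ref{l:mom}(ii), estimate \eqref{M2} holds for $t\le1$, and for $r\in[1,2]$ we have
\[
|P_r^\infty\varphi(x)-P_r^\infty\varphi(y)|\le Ce^{\eta\|\ov x\|_1^2}(1+\|x\|_3)^C\|x-y\| .
\]
Let $t=n+r$. If $\|x-y\|\le\delta$, apply \eqref{ren} to $P_r^\infty\varphi$, with $(x_0,y_0)=(x,y)$. Here $m_j\le Ce^{-cj}$ by \eqref{M1}. By the last display, the Cauchy--Schwarz inequality and Lemmas \ref{l:sq1}, \ref{l:en} and \ref{l:mom}, both terms in \eqref{ren} are at most $Ce^{-c'n}e^{2\eta\|\ov x\|_1^2}(1+\|x\|_3)^C\|x-y\|$. Since $\eta$ is arbitrary, this gives \eqref{M2}. If $\|x-y\|>\delta$, then $d(x,y)\ge\delta$ and \eqref{M2} follows from \eqref{M1}. \qed

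\section{Proof of the Main Theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
The drift and the noise covariance of \eqref{LIM} commute with $\cR_\theta$. By uniqueness, $\mu$ is invariant under these isometries, which gives the equality in (i).

Let $t\ge t_*$. Write $t=s_0+nT$ with $s_0\in[t_*,t_*+T)$, and put $s_k=s_0+kT$. Let $\varphi\in\mathrm{Lip}_1$ with $\mu(\varphi)=0$, and set $\phi_k=P^\infty_{(n-k)T}\varphi$. If $V_k$ is given by Theorem \ref{t:fin} at time $s_k$, then
\[
\E\varphi(v(t))=\E\phi_0(v(s_0))+\sum_{k=0}^{n-1}\E\big[\phi_{k+1}(v(s_{k+1}))-\phi_{k+1}(V_k(T))\big].
\]
The first term is $O(e^{-cn})$ by \eqref{M1}. Let $\Omega_{s_k}$ and $\eta_1$ be as in Lemma \ref{l:tail}. By \eqref{M1} and the Cauchy--Schwarz inequality, the complement of $\Omega_{s_k}$ contributes $O(\alpha^{-1}e^{-c(n-k)})$ to the $k$-th summand. By \eqref{M2} with $\eta=\eta_1/4$, the remaining contribution is at most
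\[
C\alpha^{-1}e^{-c(n-k)}\,\E\Big[e^{\eta\|\ov V_k(T)\|_1^2}\,\Gamma(V_k)^C\,\big(1+\|V_k(T)\|_3+\|v(s_{k+1})\|\big)^C\,\Xi\,;\ \Omega_{s_k}\Big].
\]
Each of the four factors has a bounded fourth moment on $\Omega_{s_k}$. For the first two, condition on $\cF_{s_k}$ and use Lemmas \ref{l:en} and \ref{l:tail}. For the others, use Lemma \ref{l:mom} and Theorem \ref{t:fin}. Summing over $k$, we get
\[
\rho(P_t^\alpha(v_0,\cdot),\mu)\le Ce^{-c(t-t_*)}+C\alpha^{-1}.
\]
This is trivially true for $t<t_*$ as well. We may take $c\le\gamma$, and then $e^{ct_*}\le C(1+\|v_0\|^2)$. This proves (i). Part (ii) follows from Theorem \ref{t:alpha} and from (i) with $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
If $\wt\sigma=0$, then $\mu$ is carried by $\ov H$, where \eqref{PE2} and \eqref{LIM} coincide. So $\mu=\mu^\alpha$ by uniqueness.

Now let $\cos(2\pi nz)$, with $n\ge1$, be the highest vertical mode in the range of $\wt\sigma$. System \eqref{LIM} does not couple different baroclinic vertical modes, so the higher modes vanish $\mu$-almost surely. Suppose that $\alpha\rho(\mu^\alpha,\mu)\to0$ along a sequence $\alpha\to\infty$.

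Let $F$ be a smooth compactly supported function of the projection of $v$ onto finitely many eigenspaces of $\Delta$. Put
\[
LF=\la\nu\Delta v-B(v,v),DF\ra+\tfrac12\operatorname{tr}(\sigma^*D^2F\sigma),\qquad G=\la J\wt v,DF\ra .
\]
The function $G$ is bounded and Lipschitz, and $\mu(G)=0$ by rotation invariance. Stationarity gives
\[
|\mu^\alpha(LF)|=\alpha|\mu^\alpha(G)-\mu(G)|\le C_F\,\alpha\rho(\mu^\alpha,\mu).
\]
The function $LF$ is continuous on $H^1$ with quadratic growth, and the measures $\mu^\alpha$ have uniformly bounded moments by Lemma \ref{l:mom}. Hence $\mu(LF)=0$.

Take $F=\phi(v)\la v,e\ra$, where $\phi$ is of the above type and $e$ is a horizontal trigonometric polynomial times $\cos(4\pi nz)$. Since $\sigma^*e=0$, we have $LF=-\phi\la B(v,v),e\ra$ $\mu$-almost surely. As $\phi$ and $e$ are arbitrary, the coefficient of $\cos(4\pi nz)$ in $B(v,v)$ vanishes $\mu$-almost surely. If $a$ is the coefficient of $\cos(2\pi nz)$ in $v$ and $A=a_1+ia_2$, this coefficient equals
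\[
\tfrac12\big(a\cdot\nabla_ha-(\nabla_h\cdot a)a\big)=\tfrac12J\operatorname{Im}(A^*\nabla_hA),
\]
where $A^*$ is the complex conjugate. Thus a stationary solution of \eqref{LIM} satisfies $\operatorname{Im}(A^*\nabla_hA)=0$ at all times. With $\omega=\nabla_h^\perp\cdot\ov V$, it also satisfies
\[
dA=\Big(\nu\Delta_h-4\pi^2n^2\nu-\ov V\cdot\nabla_h-\frac i2\omega\Big)A\,dt+\sum_jf_j\,(d\beta_j^1+i\,d\beta_j^2),
\]
where the $\beta_j^l$ are independent Brownian motions and $f_j\in H^2(\T^2;\mathbb C)$. Some $f=f_j$ is nonzero.

The martingale part of $\operatorname{Im}(A^*\nabla_hA)$ must vanish. Its coefficients in front of $d\beta_j^1$ and $d\beta_j^2$ give $f^*\nabla_hA=A\nabla_hf^*$. So on a disc $\mathcal O$ where $f$ has no zeros, $A(t)$ stays in the complex line $\mathbb Cf^*$. The same must hold for its drift and its martingale part. In particular $f\in\mathbb Cf^*$ on $\mathcal O$, so this line is spanned by the real function $|f|$, and $A(t)=c(t)|f|$ there.

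The semimartingale $\operatorname{Re}c$ has quadratic variation equal to a positive multiple of $t$. By the occupation time formula, $c(t)\ne0$ for almost every $t$. Dividing the drift by $c(t)|f|$ and taking imaginary parts, we find that $\omega(t)$ is constant on $\mathcal O$. Considering the martingale part of $\omega$, we conclude that every element of the range of $\ov\sigma$ has constant curl on $\mathcal O$. By analyticity $\cH_0=\{0\}$, which contradicts \eqref{H}.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{l:prod}
Uniformly in $\theta$, and also with $\cB$ or $D_\theta$ in place of $B_\theta$,
\begin{gather}
\|B_\theta(a,b)\|+\|B_\theta(b,a)\|\le C\|a\|_{8/3}\|b\|_1,\label{p1}\\
\|B_\theta(a,b)\|_r\le C\|a\|_s\|b\|_s,\quad(s,r)\in\big\{(\tfrac74,0),(2,\tfrac12),(\tfrac94,1),(\tfrac{11}4,\tfrac74),(3,2)\big\}.\label{p2}
\end{gather}
The map $\cB$ also satisfies \eqref{p2} for $(s,r)=(1,-\frac12),(\frac54,0),(\frac74,\frac34)$, and
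\begin{equation}\label{p3}
\|\cB(a,b)\|+\|\cB(b,a)\|\le C\|a\|_{7/4}\|b\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|w(a)\|_{H^s}\le C\|a\|_{s+1}$, $H^{8/3}\subset W^{1,\infty}$ and $H^{7/4}\subset L^\infty\cap W^{1,4}$. This gives \eqref{p1} and \eqref{p3}. The rest follows from the Sobolev product rules on $\T^3$: $H^s\cdot H^{s'}\subset H^{s+s'-3/2}$ if $s,s'<3/2$ and $s+s'>0$, and $H^s\cdot H^{s'}\subset H^{s'}$ if $s>3/2$ and $0\le s'\le s$.
\end{proof}

\begin{lemma}\label{l:osc}
On an interval of length at most $1$, let $\partial_t\chi=\nu\Delta\chi+D_{\alpha t}(u,u)$ with zero initial value. Then $\|\chi\|_{L^\infty H^2}\le C\alpha^{-1/130}A^2$, where $A=\|u\|_{L^\infty H^2}+\|u\|_{C^{1/10}H^{7/4}}$.
\end{lemma}

\begin{proof}
By \eqref{p2}, $\|\chi\|_{9/4}\le CA^2$. Freezing $u$ on each period shows that the primitive of $D_{\alpha t}(u,u)$ has norm at most $C\alpha^{-1/10}A^2$ in $H$. By \eqref{ibp}, the same bound holds for $\|\chi\|_{-1}$. Now use $\|\chi\|_2\le\|\chi\|_{-1}^{1/13}\|\chi\|_{9/4}^{12/13}$.
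\end{proof}

\section{Bounds uniform in the rotation}

Unless stated otherwise, $\alpha=\infty$ is allowed in this appendix. Let $(e_j,\lambda_j)$ be an orthonormal eigenbasis of $-\Delta$ in $H$. Then
\begin{equation}\label{qj}
d[\la M^\alpha,e_j\ra]\le q_j\,dt,\qquad q_j:=\sup_\theta\|\sigma^*\cR_\theta e_j\|^2,\qquad\sum_j\lambda_j^2q_j<\infty .
\end{equation}
The Gaussian process $Z(t)=\int_0^te^{\nu(t-s)\Delta}dM^\alpha(s)$ therefore satisfies
\[
\E\la Z(t)-Z(s),e_j\ra^2\le Cq_j\min\{|t-s|,\lambda_j^{-1}\}.
\]
Thus $\E\|Z(t)\|_3^2\le C$ and $\E\|Z(t)-Z(s)\|_{11/4}^2\le C|t-s|^{1/4}$. By the theorems of Kolmogorov and Fernique,
\begin{equation}\label{Z}
\E\|Z(t)\|_3^p\le C_p,\qquad\E\exp\big(c_T\|Z\|_{X_{[0,T]}}^2\big)\le2 .
\end{equation}

\begin{lemma}[Energy estimates]\label{l:en}
There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$ and $t\ge0$,
\begin{gather}
\E e^{\eta\|v(t)\|^2}\le C\exp(\eta e^{-\gamma t}\|v_0\|^2),\label{E1}\\
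\E\exp\Big(\eta\sup_{t\le2}\Big(\|v(t)\|^2+\nu\int_0^t\|v\|_1^2ds\Big)\Big)\le Ce^{\eta\|v_0\|^2}.\label{E2}
\end{gather}
The same bounds hold for $\ov V$ with $\|\cdot\|_1,\|\cdot\|_2$ in place of $\|\cdot\|,\|\cdot\|_1$. Consequently, for $p\ge1$,
\begin{gather}
\E\,\Gamma(V)^p\le C_{p,\eta}e^{\eta\|\ov v_0\|_1^2},\label{Gam}\\
P_1^\alpha\cV^p\le\tfrac12\cV^p+C_p .\label{Lyap}
\end{gather}
\end{lemma}

\begin{proof}
The argument is standard; see \cite{HM06}. It\^o's formula gives $d\|v\|^2+2\nu\|v\|_1^2dt=C\,dt+d\cM$, with $d[\cM]\le C\|v\|^2dt$. So $s\mapsto\exp(\eta e^{-\gamma(t-s)}(\|v(s)\|^2-C'))$ is a supermartingale on $[0,t]$, which gives \eqref{E1}. The exponential martingale inequality gives \eqref{E2}. For $\ov V$ we use the enstrophy identity in the same way, and \eqref{Gam} follows by Young's inequality. By \eqref{E1}, $(\|v(1)\|^2-e^{-\gamma}\|v_0\|^2)_+$ has a bounded exponential moment. Hence $P_1^\alpha\cV^p\le C_p\cV^{pe^{-3\gamma/4}}$, which implies \eqref{Lyap}.
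\end{proof}

\begin{lemma}[Recurrence]\label{l:rec}
Let $\mathsf T$ be the first integer time at which two independent solutions, starting from $x$ and $x'$, both have $H$-norm at most $\delta_1$. Then $\E e^{c\mathsf T}\le C(1+\|x\|^2+\|x'\|^2)$, with $c,C$ depending on $\delta_1$.
\end{lemma}

\begin{proof}
Let $S_n$ be the sum of the two squared norms at time $n$. Then $\E S_n\le\frac12S_0+C_0$ for large $n$. By \eqref{p1}, $y=u-Z$ satisfies
\[
\tfrac12\tfrac d{dt}\|y\|^2+\nu\|y\|_1^2\le C\|Z\|_{8/3}(\|y\|_1+\|Z\|_1)\|y\| .
\]
So there are a large $n$ and $\ee>0$ such that $\|v(n)\|\le\delta_1$ whenever $\|v_0\|^2\le4C_0$ and $\sup_{[0,n]}\|Z\|_{8/3}\le\ee$. By \eqref{Z}, the laws of $Z$ in $C([0,n];H^{8/3})$ are tight, uniformly in $\alpha$. Hence each of them gives mass at least some $p_0>0$ to some ball of radius $\ee$. By Anderson's inequality, this ball may be taken centered.

With $\beta=p_0^2/(2C_0)$ we obtain
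\[
\E[1+\beta S_n;\mathsf T>n]\le1-p_0^2\mathbf 1_{S_0\le4C_0}+\beta(\tfrac12S_0+C_0)\le\lambda(1+\beta S_0)
\]
for some $\lambda<1$. Iteration proves the lemma.
\end{proof}

The next lemma is deterministic. Steps 1 and 2 follow the hierarchy of estimates in \cite{CT,Kas}. In Step 4 we test with a power of the solution close to one, which makes the pressure term small. This device is familiar from the work of Iwaniec and Sbordone \cite{IS}.

\begin{lemma}[A pathwise estimate]\label{l:path}
Let $\alpha<\infty$, and let $u\in C([0,1];H^1)\cap L^2(0,1;H^2)$ satisfy $(\partial_t-\nu\Delta)(u-Z)=-B_{\alpha t}(u,u)$ for some $Z\in X_{[0,1]}$. Put
\[
E=3+\|u\|_{L^\infty H}^2+\|u\|_{L^2H^1}^2+\|Z\|_X^2 .
\]
Then $\|u(t)\|_2\le\exp(C\sqrt E\log E)$ for $t\in[1/2,1]$.
\end{lemma}

\begin{proof}
Let $\zeta=\cR_{-\alpha t}Z$ and $U=\cR_{-\alpha t}(u-Z)$, and write $w=w(U)$. Then
\begin{equation}\label{U}
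\partial_tU+U\cdot\nabla_hU+w\partial_zU+\alpha J\wt U+\nabla_hp=\nu\Delta U+F,\qquad-\Delta_hp=\partial_i\partial_j\ov{U_iU_j},
\end{equation}
where $F=-B(U,\zeta)-B(\zeta,U)-B(\zeta,\zeta)$. We have
\[
\|U\|_{L^\infty H}^2+\|U\|_{L^2H^1}^2\le CE,\qquad\|F\|_{L^2H}\le CE .
\]
The computations below are valid as long as $U\in CH^3\cap C^1H^1$, and this holds for all $t>0$. Indeed, $U\in H^2$ at almost every time. From such a time, \eqref{p2} gives a local solution with this regularity, which equals $U$ by uniqueness. By Step 1 it cannot blow up, since $U$ is bounded in $H^1\subset L^6$.

\subsubsection*{Step 1: From $L^6$ to $H^2$}
We show that, for $N\ge1$,
\begin{equation}\label{smooth}
\|U\|_{L^6}\le N\text{ on }[s,s+\ell]\quad\Longrightarrow\quad\|U(s+\ell)\|_2\le(NE/\ell)^C .
\end{equation}
With $v=U+\zeta$, the derivative $q=\partial_zU$ solves
\[
\partial_tq+v\cdot\nabla_hq+w(v)\partial_zq+\alpha Jq-\nu\Delta q=(\nabla_h\cdot U)q-q\cdot\nabla_hU+G,
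\]
where $|G|\le C|\nabla\zeta|(|\nabla U|+|\nabla\zeta|)+C(|v|+|w(v)|)|\nabla^2\zeta|$. Since $H^{11/4}\subset W^{2,4}$, we have $\|G\|_{L^2L^{4/3}}\le CE$.

Let $r=12/5$, $g=|q|^{r/2}$, $\cX=\|g\|_{L^2}^2$ and $\cD=\cX+\int|q|^{r-2}|\nabla q|^2$, so that $\|g\|_{H^1}^2\le C\cD$. Test with $|q|^{r-2}q$. After integration by parts, the stretching terms are bounded by
\[
C\cD^{1/2}\|Ug\|_{L^2}\le CN\cD^{3/4}\cX^{1/4}.
\]
H\"older's inequality with exponents $\frac43,6,12$ gives
\[
\int|G||q|^{r-1}\le C\|G\|_{L^{4/3}}\cD^{1/2}\cX^{1/12},\qquad\cX\le C\|q\|_{L^2}\cD^{1/2}\cX^{1/12}.
\]
Hence, for every $A\ge0$,
\[
\cX'+A\cX\le C\big((N^4+A)^2\|q\|_{L^2}^2+\|G\|_{L^{4/3}}^2\big)\cX^{1/6}.
\]
Taking $A=\frac{12}5(t-s)^{-1}$, we obtain $\frac d{dt}\big((t-s)^2\cX^{5/6}\big)\le C(N^8\|q\|_{L^2}^2+\|G\|_{L^{4/3}}^2)$. Thus $\|q\|_{L^r}\le CN^4E/\ell$ on $[s+\ell/2,s+\ell]$.

Next test \eqref{U} with $\Delta^2U$. We have $\|F\|_1\le C\sqrt E\|U\|_{9/4}+CE$. Since $\|\nabla U\|_{L^4}^2\le C\|U\|_{L^6}\|\nabla^2U\|_{L^3}$, we also have $\|U\cdot\nabla_hU\|_{H^1}\le CN\|U\|_{5/2}$. Integration by parts gives
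\[
|\la\Delta(wq),\Delta U\ra|\le C\int|U||\Delta U||\nabla\Delta U|+C\int|q|\big(|\Delta w||\Delta U|+|\nabla w||\nabla\Delta U|\big).
\]
The first integral is at most $CN\|U\|_{5/2}\|U\|_3$. The relation $\partial_zw=-\nabla_h\cdot U$ and the embedding $H^{5/6}(\T^2)\subset L^{12}(\T^2)$ give
\[
\|\Delta w\|_{L^2_hL^\infty_z}\le C\|U\|_3,\qquad\|\Delta U\|_{L^{12}_hL^2_z}+\|\nabla w\|_{L^{12}_hL_z^\infty}\le C\|U\|_{17/6}.
\]
So the second integral is at most $C\|q\|_{L^r}\|U\|_{17/6}\|U\|_3$. Interpolating between $H$ and $H^3$, we find on $[s+\ell/2,s+\ell]$ that
\[
\tfrac d{dt}\|U\|_2^2+\nu\|U\|_3^2\le(NE/\ell)^C,\qquad\|U\|_3^2\ge cE^{-1/2}\|U\|_2^3 .
\]
This superlinear damping implies \eqref{smooth}.

\subsubsection*{Step 2: The $L^6$ inequality}
Define functions on $\T^2$ by $\varrho^2=\ov{|U|^2}$ and $f^2=\ov{|\wt U|^6}+|\ov U|^6$, so that $\varrho^3\le Cf$. From now on let
\[
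\cX=\|f\|_{L^2}^2,\qquad\cD=\cX+\int\big(|\wt U|^4|\nabla\wt U|^2+|\ov U|^4|\nabla\ov U|^2\big),\qquad\cY=(1+\cX)^{1/3}.
\]
Then $\|f\|_{H^1}^2\le C\cD$ and $\int_0^1\cY\,dt\le CE$. With $S=\ov{\wt U\otimes\wt U}$, equation \eqref{U} splits into
\begin{align*}
\partial_t\ov U+\ov U\cdot\nabla_h\ov U+\nabla_h\cdot S+\nabla_hp&=\nu\Delta\ov U+\ov F,\\
\partial_t\wt U+U\cdot\nabla_h\wt U+w\partial_z\wt U+\wt U\cdot\nabla_h\ov U-\nabla_h\cdot S+\alpha J\wt U&=\nu\Delta\wt U+\wt F .
\end{align*}
Test these with $|\ov U|^4\ov U$ and $|\wt U|^4\wt U$. The transport and Coriolis terms vanish. In the other nonlinear terms we integrate by parts and use $|\ov U|^2+|S|\le C\varrho^2$ and $\|p\|_{L^4}\le C\|\varrho\|_{L^8}^2$. They are bounded by
\[
C\cD^{1/2}\Big(\int\big(\varrho^2f^2+\varrho^4f^{4/3}+p^2\varrho^4\big)\Big)^{1/2}\le C\cD^{1/2}\Big(\int\varrho^2f^2\Big)^{1/2}.
\]
The force contributes at most $\|F\|(\|\ov U\|_{L^{10}}^5+\|\wt U\|_{L^{10}}^5)\le C\|F\|\cX^{1/3}\cD^{1/2}$. Thus
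\begin{equation}\label{L6}
\cX'+\nu\cD\le C\int\varrho^2f^2+C\cX+C\|F\|^2\cX^{2/3}.
\end{equation}
Since $\int\varrho^2f^2\le C\int f^{8/3}\le C\cX\cD^{1/3}$, we have $\cY'\le C\cY^{5/2}+C\|F\|^2$. Choose $t_0\in(0,1/8)$ with $\|U(t_0)\|_1^2\le CE$, and put $t_1=t_0+cE^{-3}\le1/4$. For small $c$ we have $\cY\le CE^2$ on $[t_0,t_1]$, and \eqref{smooth} gives $\|U(t_1)\|_2\le E^C$.

By \eqref{smooth}, it remains to bound $\|U\|_{L^6}$ on $[t_1,1]$ by $\exp(C\sqrt E\log E)$.

\subsubsection*{Step 3: The case $\alpha\ge E^{C_*}$, with $C_*$ large}
Suppose that $\|U\|_{L^6}\le N$ on $[t_0,t_2]$, where $t_2\ge t_1$. By \eqref{smooth}, $\|u\|_2\le(NE)^C$ on $[t_1,t_2]$. The equation gives a similar bound for $\|\partial_t(u-Z)\|$, and hence for $\|u\|_{C^{1/10}H^{7/4}}$. If $\alpha\ge(NE)^C$, the function $\chi$ of Lemma \ref{l:osc} on $[t_1,t_2]$ therefore satisfies $\|\chi\|_2\le1$.

Now $y=u-Z+\chi$ solves $\partial_ty+\cB(u,u)=\nu\Delta y$, and $\|\cB(y,y)-\cB(u,u)\|_{L^2H}\le CE$ by \eqref{p3}. Lemma \ref{l:poly} yields $\|U\|_{L^6}\le E^{C_1}$ on $[t_0,t_2]$, with $C_1$ independent of $N$. Take $N=2E^{C_1}$, which fixes $C_*$. By continuity, the bound extends to $t_2=1$.

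\subsubsection*{Step 4: The case $\alpha<E^{C_*}$}
Let $L=\alpha^2E^2$ and $0<\ee\le1/2$, and define
\[
m(s)=(1+s^2/L^2)^{\ee/2},\qquad\Psi(s)=\int_0^s(m(r)-1)r\,dr .
\]
These functions satisfy
\begin{gather*}
0\le sm'(s)\le\ee m(s),\qquad m(s)-1\le(s/L)^{1/2},\\
m(s)\le1+(s/L)^\ee\le2m(s),\qquad m(s)s^2\le C(\Psi(s)+s^2).
\end{gather*}
Testing \eqref{U} with $(m(|U|)-1)U$ and using $\nabla_h\cdot\ov U=0$, we get
\begin{equation}\label{Psi}
\frac d{dt}\int\Psi(|U|)+\nu\int m(|U|)|\nabla U|^2\le\nu\|U\|_1^2+|I|+L^{-1/2}(\|F\|+\alpha\|U\|)\|U\|_{L^3}^{3/2},
\end{equation}
where $I=\int\nabla_hp\cdot\ov{m(|U|)U}$.

For $r\ge0$ we have $|m(r\varrho)-m(\varrho)|\le m(\varrho)|r^\ee-1|$ and $r|r^\ee-1|\le\ee(1+r^2)$. Taking $r=|U|/\varrho$ and averaging in $z$ gives
\[
\big|\ov{m(|U|)U}-m(\varrho)\ov U\big|\le2\ee m(\varrho)\varrho .
\]
Also $|\nabla_h\cdot(m(\varrho)\ov U)|\le\ee m(\varrho)|\nabla_h\varrho|$. Therefore
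\[
|I|\le2\ee(I_0+L^{-\ee}I_\ee),\qquad I_\beta:=\int\varrho^\beta\big(\varrho|\nabla_hp|+|p||\nabla_h\varrho|\big).
\]
For $\beta\in[0,1/2]$ let $n=4+\beta$ and $G_\beta^2=\ov{|U|^\beta|\nabla U|^2}$. Then
\[
\varrho|\nabla_h\varrho|\le\ov{|U||\nabla U|}\le\varrho^{1-\beta/2}G_\beta .
\]
The Calder\'on--Zygmund inequality gives, uniformly in $\beta$,
\[
\|p\|_{L^{n/2}}\le C\|\varrho\|_{L^n}^2,\qquad\|\nabla_hp\|_{L^{n/3}}\le C\|\varrho\|_{L^n}^{1-\beta/2}\|G_\beta\|_{L^2}.
\]
By H\"older's inequality, $I_\beta\le C\|G_\beta\|_{L^2}\|\varrho^{n/2}\|_{L^2}$. The embedding $W^{1,1}(\T^2)\subset L^2(\T^2)$ gives
\[
\|\varrho^{n/2}\|_{L^2}\le C\|U\|\big(\|G_\beta\|_{L^2}+\|\varrho^{1+\beta/2}\|_{L^2}\big).
\]
Combining these bounds,
\[
|I|\le C'\ee\sqrt E\int m(|U|)\big(|\nabla U|^2+|U|^2\big).
\]

Choose $\ee=\min\{1/2,\nu/(C'\sqrt E)\}$, so that the gradient term is absorbed in \eqref{Psi}. By the choice of $L$, both $\int\Psi(|U(t_0)|)$ and the time integral of the last term of \eqref{Psi} are at most $CE$. Gr\"onwall's inequality gives $\int m(|U|)|U|^2\le CE$ on $[t_0,1]$. In particular,
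\[
\int\varrho^{2+\ee}\le CEL^\ee\quad\text{on }[t_0,1].
\]
Let $k=2+4/\ee$. We use H\"older's inequality, the two-dimensional estimate $\|f\|_{L^k}\le Ck\|f\|_{L^2}^{2/k}\|f\|_{H^1}^{1-2/k}$, and Young's inequality:
\[
C\int\varrho^2f^2\le Ck^2\|\varrho\|_{L^{2+\ee}}^2\cX^{2/k}\cD^{1-2/k}\le\nu\cD+(Ck)^k(CE)^{2/\ee}L^2\cX .
\]
Since $k\le C\sqrt E$ and $L\le E^C$, inequality \eqref{L6} becomes
\[
\cY'\le\exp(C\sqrt E\log E)\,\cY+C\|F\|^2 .
\]
We integrate this directly, using $\int_0^1\cY\,dt\le CE$, and obtain the required bound.
\end{proof}

\begin{lemma}[Higher order moments]\label{l:mom}
Let $A_t=\|u(t)\|_3+\|u\|_{X_{[t,t+2]}}$ and $p\ge1$.
\begin{enumerate}
\item[(i)] We have $\E A_t^p\le C_p\cV(v_0)$ for $t\ge1$, and for all $t\ge0$ if $v_0=0$. Moreover, $\E A_t^p\le C_p$ for $t\ge t_*-1$.
\item[(ii)] If $\alpha=\infty$ and $v_0\in H^3$, then $\E A_t^p\le C_p(1+\|v_0\|_3)^{Cp}$ for all $t\ge0$.
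\end{enumerate}
\end{lemma}

\begin{proof}
Consider any unit time interval. Restart $Z$ at its left end, and define $E$ as in Lemma \ref{l:path}. By \eqref{Z}, \eqref{E1} and \eqref{E2}, $E\le C\|v_0\|^2+\Xi$, where $\Xi\geq0$ has a bounded exponential moment.

Let $\alpha<\infty$. Duhamel's formula and \eqref{p2} improve an $H^2$ bound for $u-Z$ successively to bounds in $H^{9/4}$, $H^{11/4}$ and $H^3$, on slightly shorter intervals and at polynomial cost. Then $\partial_t(u-Z)$ is bounded in $H^1$, so $u-Z$ is bounded in $X$. By Lemma \ref{l:path}, on the last quarter of the interval,
\[
\|u-Z\|_{L^\infty H^3}+\|u\|_X\le\exp(C\sqrt E\log E).
\]
The $p$-th power of the right side is at most $C_p\cV(v_0)\exp(\Xi^{3/4})$. This proves the first bound in (i). If $v_0=0$, we extend $u$ and $Z$ by zero to negative times. The last bound in (i) follows from the Markov property, since $\E\cV(v(t_*-2))\le C$ by \eqref{E1}.

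If $\alpha=\infty$, Lemma \ref{l:poly} applies to $u-Z$ with $\|F\|_{L^2H}\le CE$. Lemma \ref{l:prod} improves the resulting $H^1$ bound to bounds in $H^{5/4}$, $H^{7/4}$ and $H^2$, and we continue as above. All bounds are now polynomial in $E$. If $v_0\in H^3$, they hold up to $t=0$ and are polynomial in $E$ and $\|v_0\|_3$. This proves (i) for $\alpha=\infty$, and (ii).
\end{proof}

\begin{lemma}[Barotropic enstrophy]\label{l:tail}
There is $\eta_1\in(0,\eta_0]$ with the following property. For $\alpha<\infty$ and $t\ge t_*$ there is an event $\Omega_t\in\cF_t$ such that
\[
\Pb(\Omega_t^c)\le C\alpha^{-2},\qquad\E\big[e^{\eta_1\|\ov v(t)\|_1^2};\Omega_t\big]\le C .
\]
\end{lemma}

\begin{proof}
Shift $[t-1,t]$ to $[0,1]$ and let $\chi$ be as in Lemma \ref{l:osc}. Put $\Omega_t=\{\|\chi\|_{L^\infty H^2}<1\}$. The bound on $\Pb(\Omega_t^c)$ follows from Lemmas \ref{l:osc} and \ref{l:mom}. The adapted process $Y=\ov v+\ov\chi$ solves
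\[
dY+(\cB(\ov v,\ov v)-\nu\Delta Y)ds=\ov\sigma\,dW .
\]
Until $\|\chi\|_2$ first reaches $1$,
\[
|\la\cB(\ov v,\ov v),\Delta Y\ra|=|\la\cB(\ov v,\ov v),\Delta\ov\chi\ra|\le\nu\|Y\|_2^2+C(1+\|v\|_1^2).
\]
Up to that time, It\^o's formula gives $d(s\|Y\|_1^2)\le C(1+\|v\|_1^2)ds+d\cM$, where $d[\cM]\le C(1+\|v\|_1^2)ds$. By \eqref{E1}, \eqref{E2} and the choice of $t_*$, the integral $\int_0^1\|v\|_1^2ds$ has a bounded exponential moment. So does the stopped martingale, since $\E e^{\eta\cM}\le(\E e^{2\eta^2[\cM]})^{1/2}$. As $\|\ov v\|_1\le\|Y\|_1+1$ on $\Omega_t$, the lemma follows.
\end{proof}

\end{document}
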